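\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{esint}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\ric}{\mathbf{Rc}}
\newcommand{\hess}{\nabla^2}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Li-Yau estimates without growth assumptions]{Generalized Li-Yau estimates without growth assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the sharp Li-Yau estimate for the heat equation with a gradient drift and a potential on a complete manifold of non-negative Ricci curvature, assuming only an upper bound on the Laplacian of the effective potential. This removes the gradient bound from a theorem of P.W.Y. Lee. Nothing is assumed about the coefficients or the solution at infinity. The coefficients and the bound may depend on time, and the bound may have either sign. We also determine the equality case and prove a matrix version. A Harnack inequality, a Cheeger-Yau inequality, a Liouville theorem, and a uniqueness theorem follow, all free of growth conditions.
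\end{abstract}

\maketitle

\section{Introduction}

Moser's Harnack inequality \cite{Mo} compares the values of a positive solution of a parabolic equation at two points of space-time. Li and Yau \cite{LiYa} discovered that its sharp form comes from a pointwise bound: on an $n$-dimensional manifold $M$ of non-negative Ricci curvature, positive solutions of $\dot\rho_t=\Delta\rho_t$ obey
\begin{equation}\label{LiYau}
\Delta\log\rho_t\geq-\frac{n}{2t}.
\end{equation}
Manifolds in this paper are connected, complete, and without boundary. A subscript $t$ indicates the value at time $t$, and a dot indicates the time derivative.

Matrix versions of (\ref{LiYau}) were found in \cite{Ha,CaNi}, and versions under curvature-dimension conditions in \cite{BaLe,BBG}. We are concerned with its extension to the equation
\begin{equation}\label{eq}
\dot\rho_t=\Delta\rho_t+\left<\nabla U_1,\nabla\rho_t\right>+U_2\rho_t,
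\end{equation}
which is governed by the effective potential
\begin{equation}\label{V}
V:=\Delta U_1+\frac12|\nabla U_1|^2-2U_2-\dot U_1.
\end{equation}

Suppose that $\Delta V\leq nk^2$. Potentials were already allowed in \cite{LiYa}, where the term $\frac{n}{2t}$ is replaced by $\frac n{2t}+\frac{nk}2$ plus an error which depends on the growth of $|\nabla V|$. For time independent coefficients with $|\nabla V|$ bounded, Lee \cite[Theorem 1.1]{Le} obtained
\begin{equation}\label{Lee}
\Delta\log\rho_t+\frac12\Delta U_1\geq-\frac{nk}{2}\coth(kt).
\end{equation}
The Ornstein-Uhlenbeck kernel gives equality in (\ref{Lee}). Its potential $V$ is quadratic, however, so the gradient bound excludes this very example. More recently, Andrews, Hauer, and Slegers \cite{AHS} proved sharp Harnack inequalities which cover quadratic potentials. They assume that $V$ is independent of time and bounded below, and that $M$ is exhausted by domains satisfying a convexity condition involving $\nabla V$.

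We show that no condition at infinity is needed.

\begin{thm}\label{main}(Li-Yau estimate without growth assumptions)
Let $M$ be an $n$-dimensional manifold with $\ric\geq0$, let $0<T\leq\infty$, and let $U_1,U_2$ be smooth functions on $M\times(0,T)$. Suppose that
\[
\Delta V\leq n\kappa(t)
\]
for a continuous function $\kappa:[0,T)\to\Real$, and let $b$ be the solution of
\[
\ddot b=\kappa b,\qquad b(0)=0,\qquad \dot b(0)=1.
\]
If $\rho_t$ is a positive solution of (\ref{eq}) on $M\times(0,T)$, then $b>0$ on $(0,T)$ and
\begin{equation}\label{new}
\Delta\log\rho_t+\frac12\Delta U_1\geq-\frac n2\,\frac{\dot b(t)}{b(t)}.
\end{equation}
\end{thm}

The choice $\kappa\equiv k^2$ gives (\ref{Lee}). The choice $\kappa\equiv-k^2$ with $k>0$ gives the lower bound $-\frac{nk}2\cot(kt)$, and shows that no positive solution lives longer than $\pi/k$. For every $\kappa$, both conclusions of the theorem are optimal. Indeed, on $\Real^n$ with $U_1=0$ and $U_2=-\frac{\kappa(t)}4|x|^2$, the function
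\begin{equation}\label{fund}
\rho_t(x)=(4\pi b(t))^{-n/2}\exp\left(-\frac{\dot b(t)}{4b(t)}|x|^2\right)
\end{equation}
solves (\ref{eq}) up to the first positive zero of $b$ and gives equality in (\ref{new}). It is essentially the only such example.

\begin{thm}\label{rigid}(The equality case)
In the setting of Theorem \ref{main}, equality holds in (\ref{new}) at a point $(x_0,t_0)$ if and only if $M$ is isometric to $\Real^n$ and
\[
\log\rho_t+\frac12U_1+\frac{\dot b(t)}{4b(t)}|x|^2
\]
is affine in $x$ for each $t\leq t_0$. In that case $V-\frac{\kappa(t)}2|x|^2$ is also affine in $x$ for these $t$.
\end{thm}

For the heat equation itself, compare \cite{Ni}.

The hypotheses of Theorem \ref{main} do not imply any upper bound on the growth of $V$. For instance, if $x_j\to\infty$ in $\Real^3$ and $\epsilon_j>0$, then
\[
V(x)=\sum_{j\geq1}2^{-j}\left(|x-x_j|^2+\epsilon_j^2\right)^{-1/2}
\]
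is smooth, positive, and superharmonic. The equation $\dot\rho_t=\Delta\rho_t-\frac12V\rho_t$ has positive solutions for all time, while $V(x_j)$ can grow as fast as we wish.

Neither geometric hypothesis can be dropped, even for the heat equation. On the half line, which is incomplete, $\rho_t(x)=x$ has $\Delta\log\rho_t=-x^{-2}$. On the hyperbolic upper half plane, $\rho_t=y^\beta e^{\beta(\beta-1)t}$ has $\Delta\log\rho_t=-\beta$, with $\beta$ arbitrary.

To integrate (\ref{new}), we use as in \cite{LiYa,Le} the cost
\[
c_{s,t}(x,y)=\inf_{\gamma(s)=x,\,\gamma(t)=y}\int_s^t\frac12|\dot\gamma(\tau)|^2+V(\gamma(\tau),\tau)\,d\tau.
\]
The next two results remove both the gradient bound and the lower bound on $V$ from \cite[Theorems 1.2 and 1.4]{Le}.

\begin{cor}\label{Harnack}(Harnack inequality)
In the setting of Theorem \ref{main}, we have for $0<s<t<T$
\[
\frac{\rho_t(y)}{\rho_s(x)}\geq\left(\frac{b(t)}{b(s)}\right)^{-\frac n2}\exp\left(-\frac12\big(c_{s,t}(x,y)+U_1(y,t)-U_1(x,s)\big)\right).
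\]
\end{cor}

\begin{cor}\label{CheYau}(Cheeger-Yau type comparison)
In the setting of Theorem \ref{main}, let $U_1,U_2$ be independent of time. Let $p_t(x,\cdot)$ be the minimal fundamental solution of (\ref{eq}) with pole $x$, and suppose that it is finite for $0<t<T$. Then
\[
p_t(x,y)\geq(4\pi b(t))^{-\frac n2}\exp\left(-\frac12\big(c_{0,t}(x,y)+U_1(y)-U_1(x)\big)\right).
\]
\end{cor}

When $U_1$, $U_2$, and $\kappa$ vanish, these are the inequalities of \cite{LiYa} and \cite{ChYa}. Applying Theorem \ref{main} to stationary solutions gives the following.

\begin{cor}\label{Liouville}(Liouville type theorem)
Let $\ric\geq0$, let $U_1,U_2$ be smooth functions on $M$, and suppose that $\Delta V\leq nk^2$ with $k\geq0$. If $\rho>0$ solves $\Delta\rho+\left<\nabla U_1,\nabla\rho\right>+U_2\rho=0$, then
\[
\left|\nabla\log\rho+\frac12\nabla U_1\right|^2\leq\frac12(V+nk).
\]
In particular, there is no such $\rho$ if $\inf V<-nk$.
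\end{cor}

Non-existence results of this kind were proved under growth conditions on the potential in \cite{LiYa,Li,Ne,Me}. Equality holds on $\Real^n$ for $\rho=1$, $U_1=-\frac k2|x|^2$, $U_2=0$. So the term $nk$, which is absent from \cite[Corollary 1.6]{Le}, is needed here.

Our method also gives uniqueness of positive solutions. See \cite{IsMu} for theorems of this type under growth conditions on the coefficients.

\begin{cor}\label{unique}(Widder type uniqueness)
In the setting of Theorem \ref{main}, two positive solutions of (\ref{eq}) which agree at a time $s\in(0,T)$ agree on $M\times[s,T)$.
\end{cor}

Finally, we extend the matrix estimate \cite[Theorem 1.8]{Le} from compact to complete manifolds. Its case $U_1=U_2=0$ goes back to Hamilton \cite{Ha}.

\begin{thm}\label{matrix}(Hamilton-Li-Yau estimate without growth assumptions)
In the setting of Theorem \ref{main}, suppose also that $M$ has non-negative sectional curvature, that $\nabla\ric=0$, and that $\hess V\leq\kappa(t)I$. Then
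\[
\hess\log\rho_t+\frac12\hess U_1\geq-\frac{\dot b(t)}{2b(t)}I.
\]
\end{thm}

The pointwise computations behind these results are those of \cite{LiYa,Ha,Le}. The new ingredient is a maximum principle, Theorem \ref{max}, which requires no information at infinity. One usually obtains the growth of a positive solution from a known Li-Yau estimate and then applies a Tychonoff type maximum principle, as in \cite{CaNi}. Here there is no estimate to start from, since the local Li-Yau estimate involves $\nabla V$. We show instead that the mere existence of a positive solution controls the potential on average. After the harmonic part of the potential is removed on a large ball, an upper bound for the solution gives a rough Li-Yau estimate where the solution is large. That estimate in turn gives a better upper bound, and iterating the two steps yields Gaussian growth.

Section 2 contains the statement of the maximum principle and three lemmas. The growth estimate is proved in section 3 and the maximum principle in section 4. In section 5, we deduce Theorems \ref{main} and \ref{rigid} and the corollaries. The matrix estimate is proved in section 6.

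\section{Preliminaries}

To a smooth function $f$ of space and time we associate
\begin{equation}\label{qL}
q=\Delta f+|\nabla f|^2-\dot f,\qquad Lz=\dot z-\Delta z-2\left<\nabla f,\nabla z\right>.
\end{equation}
Thus $u=e^f$ solves $\dot u=\Delta u-qu$. For a continuous function $z$, an upper bound on $Lz$ at a point is understood in the barrier sense. This means that the bound holds at that point for some function which is $C^2$ in space and $C^1$ in time, lies below $z$ nearby, and equals $z$ at the point.

All results of the introduction will be derived from the following theorem.

\begin{thm}\label{max}
Let $M$ have $\ric\geq0$, let $J$ be an open interval, and let $f$ be a smooth function on $M\times J$ for which $\Delta q$ is bounded above. Let $[s_0,s_1]\subset J$, and let $z\geq0$ be a continuous function on $M\times[s_0,s_1]$ such that
\begin{enumerate}
\item $z=0$ at time $s_0$,
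\item $Lz\leq k_1z-k_2z^2$ wherever $z>0$, for constants $k_1\geq0$ and $k_2>0$.
\end{enumerate}
Then $z\equiv0$.
\end{thm}

The proof takes place on $N=M\times\Real$, which has dimension $m=n+1$ and $\ric\geq0$. We write $\sigma$ for the coordinate on the factor $\Real$. We fix $o\in N$ and put $B_r=B(o,r)$. The volume of a ball $B$ is $|B|$, the average over it is $\fint_B$, and $S_\pm=\max(\pm S,0)$. In this section, $C$ denotes constants depending only on $m$. We use the following known facts.

\begin{itemize}
\item[(F1)] (Bishop-Gromov and Laplacian comparison.) If $r\leq r'$, then $|B(x,r')|\leq(r'/r)^m|B(x,r)|$. Moreover, $\Delta d(x,\cdot)^2\leq2m$, both in the sense of distributions and in the sense of Calabi \cite{Ca}.
\item[(F2)] (Poincar\'e inequality \cite{Bu,SC}.) On a ball $B$ of radius $r$,
\[
\fint_B\Big|S-\fint_BS\Big|^2\leq Cr^2\fint_B|\nabla S|^2.
\]
\item[(F3)] (Mean value and weak Harnack inequalities \cite{LiSc,SC}.) Let $S\geq0$ be locally Lipschitz on $B(x,r)$. If $\Delta S\geq0$ weakly, then $S(x)\leq C\fint_{B(x,r)}S$. If $\Delta S\leq0$ weakly, then $\fint_{B(x,r/2)}S\leq CS(x)$.
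\item[(F4)] (Gradient estimate \cite{CgYa}.) If $S$ is harmonic on $B(x,r)$, then $|\nabla S(x)|\leq Cr^{-1}\sup_{B(x,r)}|S|$.
\item[(F5)] (Iteration lemma \cite[Lemma 1.1]{GiGi}.) Let $\phi\geq0$ be bounded on $[\lambda_0,\lambda_1]$, let $0\leq\vartheta<1$, and let $D,j\geq 0$. Suppose that
\[
\phi(\lambda)\leq\vartheta\phi(\lambda')+D(\lambda'-\lambda)^{-j}
\]
whenever $\lambda_0\leq\lambda<\lambda'\leq\lambda_1$. Then $\phi(\lambda_0)\leq C(\vartheta,j)D(\lambda_1-\lambda_0)^{-j}$.
\end{itemize}

The first two lemmas concern superharmonic functions.

\begin{lem}\label{mean}
If $S\geq0$ is smooth and $\Delta S\leq0$ on $B(x,r)$, then $\fint_{B(x,r)}S\leq CS(x)$.
\end{lem}

\begin{lem}\label{lower}
Let $R>0$ and $1\leq\lambda<\lambda'\leq8$. Suppose that, near $\overline{B_{\lambda'R}}$, a smooth function $S$ satisfies $\Delta S\leq0$ and $S\geq\dv Z-\psi$, where $Z$ is a smooth vector field and $\psi\geq0$ is continuous. Then
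\[
\sup_{B_{\lambda R}}S_-\leq\frac{C}{(\lambda'-\lambda)^{m+1}}\fint_{B_{\lambda'R}}\left(\psi+\frac{|Z|}R\right).
\]
\end{lem}

The third lemma is a local form of Theorem \ref{max}. As in the estimates of Keller and Osserman \cite{Ke,Os}, the quadratic term makes lateral boundary data for $z$ unnecessary.

\begin{lem}\label{local}
Let $B=B(x,\ell)$, and let $f,H$ be smooth on $\overline B\times[s,t]$ with $\Delta H=0$ and $\dot H\leq q$. Let $z\geq0$ be continuous on $\overline B\times[s,t]$, vanish at time $s$, and satisfy $Lz\leq-k_2z^2$ wherever $z>0$, with $k_2>0$. Put $A=6m+83$. Then, at the point $(x,t)$,
\[
ze^{f+H}\leq\frac{3A}{k_2\ell^2}\exp\left(\sup_{B\times[s,t]}(f+H)+2\int_s^t\sup_B|\nabla H_\tau|^2d\tau-\frac{\ell^2}{4A(t-s)}\right).
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{mean}]
Let $d=d(x,\cdot)$, and let $\chi:[0,\infty)\to[0,1]$ be smooth and vanish on $[1,\infty)$. For $0<\ell<r$, put
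\[
Y(\ell)=\int S\,\chi(d/\ell),\qquad \psi=\int_d^\infty s\,\chi(s/\ell)\,ds\geq0.
\]
Testing $\Delta(d^2/2)\leq m$ against $S\chi(d/\ell)$ gives
\[
\ell Y'(\ell)\leq mY(\ell)-\int\left<\nabla\psi,\nabla S\right>=mY(\ell)+\int\psi\,\Delta S\leq mY(\ell).
\]
Hence $Y(\ell)\leq2^mY(\ell/2)$. Letting $\chi$ increase to the indicator function of $[0,1)$ and $\ell\to r$, we get $\int_{B(x,r)}S\leq2^m\int_{B(x,r/2)}S$. Now apply (F3).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lower}]
Let $D$ be the average in the statement and let $\phi(\mu)=\sup_{B_{\mu R}}S_-$. Take $\lambda\leq\mu<\mu'\leq\lambda'$, $x\in B_{\mu R}$, and $\ell=(\mu'-\mu)R$. Let $\eta$ be the multiple of $(\ell-d(x,\cdot))_+$ with integral one. By (F1),
\[
\eta+\ell|\nabla\eta|\leq\frac C{|B(x,\ell)|}\leq\frac{C}{(\mu'-\mu)^m|B_{\lambda'R}|}.
\]
Integration by parts therefore gives $\int S\eta\geq-C(\mu'-\mu)^{-m-1}D$. On the other hand, $S+\phi(\mu')\geq0$ on $B(x,\ell)$. So Lemma \ref{mean} gives a constant $C_1=C_1(m)>1$ with
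\[
\int S\eta+\phi(\mu')\leq C_1\big(S(x)+\phi(\mu')\big).
\]
Combining the two inequalities and taking the supremum over $x$, we find
\[
\phi(\mu)\leq(1-C_1^{-1})\phi(\mu')+C(\mu'-\mu)^{-m-1}D.
\]
The lemma follows from (F5).
\end{proof}

\begin{proof}[Proof of Lemma \ref{local}]
We may assume that $z(x,t)>0$. Put $\varphi=1-d(x,\cdot)^2/\ell^2$ and $\beta(\tau)=\sup_B|\nabla H_\tau|$, and let
\[
\mu=\frac{\ell^2}{2A(t-s)},\qquad\Gamma(\tau)=\int_s^\tau\left(2\beta^2+\frac{A\mu^2}{\ell^2}\right).
\]
The function
\[
G=z\,\varphi^2\exp(f+H+\mu\varphi-\Gamma)
\]
attains a positive maximum over $\overline B\times[s,t]$ at a point $(x_1,t_1)$ with $x_1\in B$ and $t_1>s$. Since $G$ increases with $z$ and with $\varphi$, we may replace both by lower barriers at this point. By (F1), we may thus compute as if both were smooth, with $|\nabla\varphi|\leq2/\ell$ and $\Delta\varphi\geq-(2m+1)/\ell^2$ at $x_1$.

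Write $\log G=\omega+\xi-\Gamma$, where $\omega=f+\log z$ and $\xi=H+2\log\varphi+\mu\varphi$. At $(x_1,t_1)$, (\ref{qL}) gives
\[
\dot\omega-\Delta\omega-|\nabla\omega|^2=\frac{Lz}z-q\leq-k_2z-\dot H.
\]
Maximality gives $\dot\omega\geq\dot\Gamma-\dot H$, $\nabla\omega=-\nabla\xi$, and $\Delta\omega\leq-\Delta\xi$. Since $\Delta H=0$, it follows that
\[
\begin{split}
k_2z+\dot\Gamma&\leq-\Delta\xi+|\nabla\xi|^2\\
&\leq2\beta^2+\frac1{\ell^2}\left[(2m+1)\Big(\frac2\varphi+\mu\Big)+\frac8{\varphi^2}+8\Big(\frac2\varphi+\mu\Big)^2\right]\\
&\leq2\beta^2+\frac A{\ell^2}\max(\mu,\varphi^{-1})^2.
\end{split}
\]
As $z>0$, the definition of $\Gamma$ forces $\mu\varphi<1$, and then $z\varphi^2\leq A/(k_2\ell^2)$ at $(x_1,t_1)$. Therefore
\[
G(x,t)\leq G(x_1,t_1)\leq\frac{3A}{k_2\ell^2}\exp\Big(\sup_{B\times[s,t]}(f+H)\Big).
\]
This is the claim, because $\varphi(x)=1$ and $\Gamma(t)-\mu=2\int_s^t\beta^2-\frac{\ell^2}{4A(t-s)}$.
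\end{proof}

\section{A growth estimate for positive solutions}

In this section, $f$ is a smooth function on $N\times[0,5]$ such that
\[
\Delta q\leq0.
\]
Constants may now depend on $f$, $N$, and $o$, but never on the radius $R$. We show that $f$ is bounded above by $CR^2$ on $B_{2R}$, once it is corrected by a harmonic function.

\begin{thm}\label{growth}
There are a constant $C_*>0$ and a function $C_0:N\to\Real$ with the following property. For each $R\geq1$, there is a smooth function $H$ on $B_{8R}\times[1,4]$ such that
\begin{enumerate}
\item $\Delta H=0$ and $\dot H\leq q$,
\item $|H(x,t)|\leq C_0(x)+C_*R^2$,
\item $\int_1^4\sup_{B_{5R}}|\nabla H_t|^2dt\leq C_*R^2$,
\item $f+H\leq C_*R^2$ on $B_{2R}\times[3,4]$.
\end{enumerate}
\end{thm}

We begin with estimates for time averages. Let $\zeta$ be the square of a smooth function with compact support in $(0,5)$, chosen so that $\zeta=1$ on $[1,4]$. Define functions on $N$ by
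\[
Q=\int\zeta q_t\,dt,\qquad E=\int\zeta|\nabla f_t|^2dt.
\]

\begin{lem}\label{energy}
For all $R\geq1$,
\[
\sup_{B_R}Q_-+\fint_{B_R}(|Q|+E)\leq CR^2,\qquad\int_1^4\fint_{B_R}f_t^2\,dt\leq CR^4.
\]
\end{lem}

\begin{proof}
Let $\Phi=\int\zeta f_t\,dt$ and $\Psi=\int\dot\zeta f_t\,dt$. From (\ref{qL}) and $|\dot\zeta|\leq C\sqrt\zeta$, we get
\[
Q=\Delta\Phi+E+\Psi,\qquad\Delta Q\leq0,\qquad|\nabla\Phi|+|\nabla\Psi|\leq C\sqrt E.
\]
Fix $R\geq1$ and put $\Psi_R=\fint_{B_R}\Psi$. Then $S=Q-\Psi_R$ is superharmonic, and
\begin{equation}\label{S}
S=\Delta\Phi+E+(\Psi-\Psi_R).
\end{equation}
For $2\leq\lambda\leq3$, let $X(\lambda)=|B_R|^{-1}\int_{B_{\lambda R}}E$. By (F1) and (F2),
\begin{equation}\label{Poin}
\fint_{B_{\lambda R}}\big(|\Psi-\Psi_R|+|\nabla\Phi|\big)\leq CR\sqrt{X(\lambda)}.
\end{equation}

Let $2\leq\lambda<\lambda'\leq3$, $\delta=\lambda'-\lambda$, and $\mu=(\lambda+\lambda')/2$. Since $E\geq0$, Lemma \ref{lower} applies to $S$ with $Z=\nabla\Phi$ and $\psi=|\Psi-\Psi_R|$. It gives
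\[
\nu:=\sup_{B_{\mu R}}S_-\leq C\delta^{-m-1}R\sqrt{X(\lambda')}.
\]
Lemma \ref{mean}, applied to $S+\nu$, gives $\fint_{B_{\mu R}}|S|\leq C(|S(o)|+\nu)$.

Now integrate (\ref{S}) against a cut-off function which equals $1$ on $B_{\lambda R}$, vanishes outside $B_{\mu R}$, and has gradient at most $2/(\delta R)$. Using (\ref{Poin}) and the last two bounds, we obtain
\[
\begin{split}
X(\lambda)&\leq C|S(o)|+C\delta^{-m-1}R\sqrt{X(\lambda')}\\
&\leq\frac12X(\lambda')+C\delta^{-2m-2}\big(R^2+|\Psi_R|\big).
\end{split}
\]
By (F5),
\begin{equation}\label{X}
X(2)\leq C(R^2+|\Psi_R|).
\end{equation}

It follows from (\ref{Poin}) and (\ref{X}) that
\[
|\Psi_{2R}|\leq|\Psi_R|+CR\sqrt{R^2+|\Psi_R|}\leq2|\Psi_R|+CR^2.
\]
So $Y(R)=|\Psi_R|/R^2$ satisfies $Y(2R)\leq\frac12Y(R)+C$. As $Y$ is bounded on $[1,2]$, it is bounded on $[1,\infty)$. Hence $X(2)\leq CR^2$, which is the bound for $E$. Lemma \ref{lower} with $\lambda=1$ and $\lambda'=2$ now gives $S\geq-CR^2$ on $B_R$, and so $Q\geq-CR^2$ there. Lemma \ref{mean}, applied to $Q+CR^2$, gives the bound for $|Q|$.

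Finally, let $\bar f_R(t)=\fint_{B_R}f_t$. By (F1), (F2), and the bound for $E$,
\[
\|\bar f_{R'}-\bar f_R\|_{L^2(1,4)}\leq CR^2\qquad\text{for }1\leq R\leq R'\leq2R.
\]
Summing over dyadic radii gives $\|\bar f_R\|_{L^2(1,4)}\leq CR^2$. One more application of (F2) gives the bound for $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
\emph{Step 1: construction of $H$, and proof of (1) and (2).}
Choose a smooth domain $\Omega$ with $\overline{B_{8R}}\subset\Omega$ and $\overline\Omega\subset B_{9R}$. Its boundary is non-empty because $N$ is non-compact. Let $h_t$ be the harmonic function on $\Omega$ with boundary values $q_t$. It is smooth in space and time, and
\[
P:=q-h\geq0
\]
because $q_t$ is superharmonic. The harmonic function $\int\zeta h_t\,dt$ has boundary values $Q\geq-CR^2$. Hence
\begin{equation}\label{P}
\int_1^4P_t\,dt\leq\int\zeta P_t\,dt\leq Q+CR^2\qquad\text{on }\Omega.
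\end{equation}
Define $H$ on $\Omega\times[1,4]$ by $\dot H=h$ and $\int_1^4H_t\,dt=0$. Then (1) holds. So does (2), since
\[
|H(x,t)|\leq\int_1^4|h_s(x)|\,ds\leq\int_1^4|q_s(x)|\,ds+Q(x)+CR^2.
\]

\emph{Step 2: proof of (3).}
The function $F=f+H$ satisfies
\begin{equation}\label{F}
\dot F=\Delta f+|\nabla f|^2-P,\qquad\Delta F=\Delta f.
\end{equation}
Averaging the identity $F_t=F_s+\int_s^t\dot F$ over $s\in[1,4]$ gives
\[
H_t=-f_t+\frac13\int_1^4f_s\,ds+\int_1^4\chi(t,s)\dot F_s\,ds,
\]
where $\chi$ depends only on $t$ and $s$, and $|\chi|\leq1$. Thus $|H_t-\dv Z_t|\leq\psi_t$, where
\[
Z_t=\int_1^4\chi(t,s)\nabla f_s\,ds,\qquad\psi_t=|f_t|+\int_1^4\big(|f_s|+|\nabla f_s|^2+P_s\big)ds.
\]
Note that $|Z_t|\leq C\sqrt E$. We apply Lemma \ref{lower} to both $H_t$ and $-H_t$, and use Lemma \ref{energy} and (\ref{P}). The result is
\[
\sup_{B_{7R}}|H_t|\leq C\fint_{B_{8R}}|f_t|+CR^2.
\]
By Lemma \ref{energy} again,
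\begin{equation}\label{H}
\int_1^4\sup_{B_{7R}}H_t^2\,dt\leq CR^4.
\end{equation}
Now (3) follows from (F4).

\emph{Step 3: an integral bound at each time.}
We claim that
\begin{equation}\label{L1}
\fint_{B_{4R}}(F_t)_+\leq CR^2\qquad\text{for }2\leq t\leq4.
\end{equation}
By (\ref{F}), $\dot F\leq\Delta F+|\nabla f|^2$. By Kato's inequality, $F_+$ satisfies the same inequality weakly. Test it against a cut-off function which equals $1$ on $B_{4R}$, vanishes outside $B_{5R}$, and has gradient at most $1$. For $1\leq s\leq2\leq t\leq4$, we get
\[
\int_{B_{4R}}(F_t)_+\leq\int_{B_{5R}}|F_s|+\int_1^4\int_{B_{5R}}\big(|\nabla F|+|\nabla f|^2\big).
\]
Average this over $s\in[1,2]$. Then (\ref{L1}) follows from Lemma \ref{energy}, (\ref{H}), (3), and (F1).

\emph{Step 4: proof of (4).}
For $2\leq\lambda\leq3$, let
\[
D_\lambda=B_{\lambda R}\times[5-\lambda,4],\qquad\phi(\lambda)=1+R^{-2}\sup_{D_\lambda}F_+.
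\]
For fixed $R$, the function $\phi$ is bounded, since $F$ is continuous on $\overline{D_3}$. Let $2\leq\lambda<\lambda'\leq3$, $\delta=\lambda'-\lambda$, and $(x,t)\in D_\lambda$. Put
\[
\ell=\frac{\delta R}2,\qquad s=t-\frac{\epsilon\delta^2}{\phi(\lambda')},
\]
where $\epsilon\in(0,1)$ will be chosen below. Then $B(x',\ell)\times[s,t]\subset D_{\lambda'}$ for every $x'\in B(x,\ell)$.

By the Bochner formula, $w=-\Delta f$ satisfies
\begin{equation}\label{Bochner}
Lw=-2|\hess f|^2-2\ric(\nabla f,\nabla f)+\Delta q.
\end{equation}
In particular, $Lw\leq-\frac2mw^2$. So the function
\[
z_\tau=\left(w_\tau-\frac m{2(\tau-s)}\right)_+,\qquad s<\tau\leq t,
\]
satisfies $Lz\leq-\frac2mz^2$ wherever it is positive. It extends continuously by zero to $\tau=s$. By Lemma \ref{local} on $B(x',\ell)$ and by (3),
\[
z_t(x')e^{F_t(x')}\leq\frac C{\delta^2R^2}\exp\left(R^2\phi(\lambda')+CR^2-\frac{R^2\phi(\lambda')}{16A\epsilon}\right).
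\]
Since $\phi\geq1$, we can fix $\epsilon$, independently of $R$, $\lambda$, and $\lambda'$, so that the exponent is negative. At the points of $B(x,\ell)$ where $F_t\geq0$, we then have $z_t\leq C\delta^{-2}$, and therefore
\[
-\Delta F_t=w_t\leq\frac m{2(t-s)}+C\delta^{-2}\leq\Lambda:=C\delta^{-2}\phi(\lambda').
\]

By Kato's inequality, $\Delta(F_t)_+\geq-\Lambda$ weakly on $B(x,\ell)$. So the non-negative function
\[
(F_t)_++\frac\Lambda2\big(\sigma-\sigma(x)\big)^2
\]
is weakly subharmonic there. Apply (F3) to it on $B(x,\epsilon'\ell)$, where $0<\epsilon'<1$. With (\ref{L1}) and (F1), this gives
\[
(F_t)_+(x)\leq C(\epsilon'\delta)^{-m}R^2+C\epsilon'^2R^2\phi(\lambda'),
\]
where $C$ does not depend on $\epsilon'$. Fix $\epsilon'$ with $C\epsilon'^2\leq\frac12$, and take the supremum over $(x,t)\in D_\lambda$. We arrive at
\[
\phi(\lambda)\leq\frac12\phi(\lambda')+C\delta^{-m}.
\]
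By (F5), $\phi(2)\leq C$, which is (4).
\end{proof}

\section{The maximum principle without growth assumptions}

We now combine Theorem \ref{growth} with Lemma \ref{local}. The extra factor $\Real$ allows us to make the potential superharmonic.

\begin{proof}[Proof of Theorem \ref{max}]
Replacing $z$ by $e^{-k_1(t-s_0)}z$, we may assume that $k_1=0$. Let $s$ be the largest time such that $z=0$ on $M\times[s_0,s]$, and suppose that $s<s_1$.

Let $\theta\geq0$ be an upper bound for $\Delta q$. On $N=M\times\Real$, consider
\[
\hat f=f+\frac12\gamma(t)\sigma^2,\qquad\gamma(t)=(\theta+1)(t-s).
\]
The potential associated with $\hat f$ by (\ref{qL}) is $\hat q=q+\gamma+(\gamma^2-\frac12\dot\gamma)\sigma^2$. Hence
\[
\Delta\hat q=\Delta q+2\gamma^2-\theta-1\leq0
\]
on a time interval $[s-3\epsilon,s+2\epsilon]\subset J$, where $\epsilon>0$ is small and $s+\epsilon\leq s_1$. We regard $z$ as a function on $N$. It is independent of $\sigma$, so it satisfies the same differential inequality for the operator associated with $\hat f$.

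Multiply the metric by $\epsilon^{-1}$, and use $3+(t-s)/\epsilon$ as the new time. This multiplies $\hat q$, $L$, and $k_2$ by $\epsilon$. Now $\hat f$ is as in section 3, and $z$ is defined on $N\times[3,4]$ and vanishes at time $3$.

Fix $x\in N$ and $t\in(3,4]$. For $R>1+d(o,x)$, let $H$ be given by Theorem \ref{growth}, and apply Lemma \ref{local} on $B(x,R)\times[3,t]\subset B_{2R}\times[3,4]$. We obtain
\[
z(x,t)e^{\hat f(x,t)}\leq\frac C{R^2}\exp\left(C_0(x)+4C_*R^2-\frac{R^2}{4A(t-3)}\right).
\]
If $t-3<(16AC_*)^{-1}$, then letting $R\to\infty$ shows that $z(x,t)=0$. This range of $t$ does not depend on $x$, which contradicts the choice of $s$.
\end{proof}

\section{The Li-Yau estimate and its consequences}

In this section we work on $M$, and we take
\[
f=\log\rho+\frac12U_1.
\]
By (\ref{eq}) and (\ref{V}), $\dot f=\Delta f+|\nabla f|^2-\frac12V$, that is, $q=\frac12V$. So $\Delta q$ is bounded above on $M\times(0,T')$ for each $T'<T$, and Theorem \ref{max} is available.

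\begin{proof}[Proof of Theorem \ref{main}]
Let $w=-\Delta f$, let $a(t)$ be any solution of $\dot a+a^2=\kappa$, and let $W=w-\frac n2a$. The identity (\ref{Bochner}), now on $M$, becomes
\begin{equation}\label{W}
\begin{split}
LW={}&-2aW-\frac2nW^2-2\left|\hess f+\frac wnI\right|^2\\
&-2\ric(\nabla f,\nabla f)-\frac12(n\kappa-\Delta V).
\end{split}
\end{equation}
The last three terms are non-positive.

For $s\in(0,T)$, let $b^s$ solve $\ddot b^s=\kappa b^s$ with $b^s(s)=0$ and $\dot b^s(s)=1$. Take $s_1\in(s,T)$ such that $b^s>0$ on $(s,s_1]$, and let $a=\dot b^s/b^s$. Then $a$ is bounded below on $(s,s_1]$ and tends to $+\infty$ as $t\downarrow s$. So $z=W_+$ extends continuously by zero to time $s$. By (\ref{W}), it satisfies the hypotheses of Theorem \ref{max} with $k_1=2\sup a_-$ and $k_2=2/n$. Therefore
\begin{equation}\label{ws}
w\leq\frac n2\,\frac{\dot b^s}{b^s}\qquad\text{on }M\times(s,s_1].
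\end{equation}

If $b^s$ had a first zero in $(s,T)$, the right hand side of (\ref{ws}) would tend to $-\infty$ there. This is impossible since $w$ is smooth. Hence $b^s>0$ on $(s,T)$, and (\ref{ws}) holds on $M\times(s,T)$.

As $s\to0$, we have $b^s\to b$ and $\dot b^s\to\dot b$ pointwise. Thus $b\geq0$ on $(0,T)$. A zero of $b$ in this interval would also be a zero of $\dot b$, which would force $b\equiv0$. So $b>0$, and (\ref{new}) is the limit of (\ref{ws}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Take $a=\dot b/b$ in (\ref{W}). Then $b^2W\leq0$ and $L(b^2W)\leq0$. If $W(x_0,t_0)=0$, the strong maximum principle gives $W=0$ on $M\times(0,t_0]$. By (\ref{W}),
\[
\hess f_t=-\frac{a(t)}2I\qquad\text{for }0<t\leq t_0.
\]
For small $t$, we have $a(t)>0$. A complete manifold carrying a function whose Hessian is a non-zero constant multiple of the metric is Euclidean \cite{Ta}. Hence $M=\Real^n$, and $f_t+\frac{a(t)}4|x|^2$ is affine for $t\leq t_0$. The function $V=2(\Delta f+|\nabla f|^2-\dot f)$ then differs from $\frac12(a^2+\dot a)|x|^2=\frac\kappa2|x|^2$ by an affine function. The converse follows by taking the Laplacian.
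\end{proof}

\begin{proof}[Proof of Corollary \ref{Harnack}]
Along any path $\gamma$ from $x$ to $y$, Theorem \ref{main} gives
\[
\frac d{d\tau}f_\tau(\gamma(\tau))=\Delta f+|\nabla f|^2+\left<\nabla f,\dot\gamma\right>-\frac V2\geq-\frac n2\,\frac{\dot b}b-\frac12\left(\frac12|\dot\gamma|^2+V\right).
\]
Integrate from $s$ to $t$ and optimize over $\gamma$. No minimizing path is needed.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CheYau}]
The kernel $p_s$ dominates the Dirichlet kernel of a small ball around $x$. By the short time asymptotics of the latter, $\liminf_{s\to0}(4\pi s)^{n/2}p_s(x,x)\geq1$. An affine reparametrization of paths shows that $\limsup_{s\to0}c_{s,t}(x,y)\leq c_{0,t}(x,y)$. Since $b(s)/s\to1$, it remains to apply Corollary \ref{Harnack} to $p_t(x,\cdot)$ and let $s\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Liouville}]
Apply Theorem \ref{main} to $\rho_t=\rho$ with $\kappa\equiv k^2$, and let $t\to\infty$. This gives $\Delta f\geq-\frac{nk}2$. Hence $|\nabla f|^2=\frac12V-\Delta f\leq\frac12(V+nk)$.
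\end{proof}

\begin{proof}[Proof of Corollary \ref{unique}]
Let $\rho'$ and $\rho''$ be the two solutions, and define $f$ using $\rho=\rho'+\rho''$. The quotient $v=(\rho'-\rho'')/\rho$ satisfies $Lv=0$ and $|v|\leq1$. So $z=|v|$ vanishes at time $s$ and satisfies $Lz=0\leq z-z^2$ wherever $z>0$. By Theorem \ref{max}, $z=0$ at all later times.
\end{proof}

\section{The matrix Li-Yau estimate on complete manifolds}

We keep the function $f$ of section 5 and apply Theorem \ref{max} to the largest eigenvalue of $-\hess f$. The tensor computation is that of \cite{Ha,Le}.

\begin{proof}[Proof of Theorem \ref{matrix}]
Let $S=-\hess f$. In an orthonormal frame, write $R_{ikjl}$ for the curvature tensor, with the sign for which the Ricci tensor is $R_{ij}=\sum_kR_{ikjk}$. Differentiate $\dot f=\Delta f+|\nabla f|^2-\frac12V$ twice and commute derivatives, using $\nabla\ric=0$. With summation over repeated indices, we get
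\[
\begin{split}
(\partial_t-\Delta-2\nabla_{\nabla f})S_{ij}={}&2R_{ikjl}S_{kl}-R_{ik}S_{kj}-R_{jk}S_{ki}\\
&-2S_{ik}S_{kj}-2R_{ikjl}\nabla_kf\nabla_lf+\frac12\nabla_i\nabla_jV.
\end{split}
\]

At a given point of space-time, choose a frame $e_1,\dots,e_n$ which diagonalizes $S$, with eigenvalues $\lambda_1\geq\dots\geq\lambda_n$. For $i=j=1$, the first three terms on the right add up to $2\sum_kR_{1k1k}(\lambda_k-\lambda_1)\leq0$. The term containing $\nabla f$ is also non-positive.

Extend $e_1$ by parallel transport along radial geodesics, independently of time. Then $\nabla e_1$ and $\Delta e_1$ vanish at the given point, and $S(e_1,e_1)$ is a lower barrier for the continuous function $\lambda_1$. Hence, in the barrier sense,
\[
L\lambda_1\leq-2\lambda_1^2+\frac\kappa2.
\]

Let $a=\dot b^s/b^s$ as in the proof of Theorem \ref{main}, where we showed that $b^s>0$ on $(s,T)$. The function $z=(\lambda_1-\frac a2)_+$ extends continuously by zero to time $s$, and $Lz\leq-2az-2z^2$ wherever $z>0$. Theorem \ref{max} gives $\lambda_1\leq\dot b^s/(2b^s)$ on $M\times(s,T)$. Letting $s\to0$ completes the proof.
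\end{proof}

\end{document}
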